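\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bGamma}{\bar{\Gamma}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[An explicit test function for reflected diffusions]
{An explicit test function for reflected diffusions defined via the extended Skorokhod map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramanan (2006) used the extended Skorokhod problem to construct the reflected
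diffusions in the orthant that are associated with generalised processor sharing.
She related them to the submartingale problem and proved that they are
semimartingales up to and including the first time they hit the origin. We give a
short, self-contained proof of this theorem. The original proof of the
semimartingale property combines an occupation time estimate with a test function
assembled from infinitely many local pieces. Here both are replaced by one
application of It\^o's formula to an explicit function, which also shows that the
variation of the constraining term is integrable. In an independent final section
we turn to the accompanying deterministic theorem on general domains. We show that
it needs an additional hypothesis, identify that hypothesis exactly, and prove the
corrected statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}

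Let $G\subset\R^J$ be the closure of a connected open set. A \emph{reflection
field} assigns to each $x\in G$ a closed convex cone $d(x)$, which equals $\{0\}$
exactly when $x$ is an interior point. We always assume that the graph of
$d(\cdot)$ is closed. For $A\subset\R^J$, let $D(A)$ be the closed convex cone
generated by the cones $d(x)$, $x\in A\cap G$. The second of the following two
problems was introduced by Ramanan \cite{Ram} to allow constraining terms of
unbounded variation.

\begin{defn}[\textbf{Skorokhod and extended Skorokhod problems}]
Let $\psi,\phi,\eta$ be c\`adl\`ag paths such that $\phi=\psi+\eta$, $\eta(0)=0$
and $\phi$ takes values in $G$. The pair $(\phi,\eta)$ solves the \emph{Skorokhod
problem} (SP) for $\psi$ if its variation $|\eta|(t)$ on $[0,t]$ is finite for all
$t$, and $d\eta=\gamma\,d|\eta|$ with $\gamma(t)\in d(\phi(t))$ for
$d|\eta|$-a.e.\ $t$. It solves the \emph{extended Skorokhod problem} (ESP) for
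$\psi$ if, for $0\le s<t$,
\begin{equation}\label{esp}
\eta(t)-\eta(s)\in D\big(\phi((s,t])\big),\qquad
\eta(t)-\eta(t-)\in d(\phi(t)).
\end{equation}
\end{defn}

The main example comes from the heavy traffic analysis of the generalised
processor sharing (GPS) discipline \cite{RR03,RR08}. Fix $J\ge2$ and a vector
$\alpha$ of positive weights with $\sum_i\alpha_i=1$. The \emph{GPS ESP} has
domain $G=\R_+^J$. For $x\ne0$, the cone $d(x)$ is generated by the vectors
\[
e_k-\alpha,\qquad k\text{ such that }x_k=0,
\]
and $d(0)$ is generated by all $J$ of these vectors together with
$\one=(1,\dots,1)$. (In \cite{Ram} the generators are normalised as
$d_k=(e_k-\alpha)/(1-\alpha_k)$.)

Let $b:G\to\R^J$ and $\sigma:G\to\R^{J\times K}$ be given, put $a=\sigma\sigma^T$,
and let $W$ be a $K$-dimensional $\{\cF_t\}$-Brownian motion, where the filtration
satisfies the usual conditions. A continuous adapted process $Z$ is a \emph{strong
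solution} of the stochastic differential equation with reflection (SDER) if, almost
surely, $(Z,Y)$ solves the ESP for $X$, where
\[
X(t)=Z(0)+\int_0^t b(Z(s))\,ds+\int_0^t\sigma(Z(s))\,dW(s),\qquad Y=Z-X.
\]
Let $\tau_0$ be the first time that $Z$ hits the origin. The process $Y$ has finite
variation on compact subintervals of $[0,\tau_0)$ for deterministic reasons.
However, there are continuous inputs for which the variation on $[0,\tau_0]$ is
infinite \cite[Theorem 3.8]{Ram}. The principal difficulty in \cite{Ram} is to show
that this does not happen for non-degenerate diffusions.

\subsection{Main Results and Outline of the Paper}

Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{main}
Consider the GPS ESP with $J\ge2$, and let $b$ and $\sigma$ be Lipschitz
continuous.
\begin{enumerate}
\item For each $z\in\R_+^J$ the SDER has a pathwise unique strong solution $Z$ with
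$Z(0)=z$, and $Z$ is a strong Markov process.
\item If $a$ is uniformly elliptic, the laws $\Q_z$ of these solutions solve the
submartingale problem of Definition \ref{def-sub}.
\item If $\lan\one,a(x)\one\ran\ge\lambda>0$ for all $x$, and in particular if $a$
is uniformly elliptic, then $\E\big[|Y|(t\wedge\tau_0)\big]<\infty$ for all $t$.
Hence $Z(\cdot\wedge\tau_0)$ is a semimartingale.
\end{enumerate}
\end{theorem}

This contains Theorem 1.4 of \cite{Ram}, where part (2) is stated for $J=2$, and
part (3) is stated under uniform ellipticity and without the moment bound. Part (3)
will follow from It\^o's formula applied to
\begin{equation}\label{F}
F(x)=\frac{\sum_i x_i^2/\alpha_i}{\sum_i x_i}+\Big(\sum_i x_i\Big)^{1/2}.
\end{equation}
The first summand decreases at a constant rate under reflection, and so measures
the constraining term. Its second derivatives grow like $|x|^{-1}$ at the origin.
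The second summand is unaffected by reflection, and contributes a negative drift of
order $|x|^{-3/2}$ that absorbs this singularity.

Section \ref{sec-gps} contains the deterministic facts about the GPS ESP that we
need. Parts (1) and (2) are proved in Section \ref{sec-sder}, and part (3) in
Section \ref{sec-semi}. These three sections use only standard stochastic calculus.

The other result stated in the introduction of \cite{Ram}, its Theorem 1.3,
concerns general domains. We do not need it, but we treat it in Section
\ref{sec-gen} for completeness. Let $\cV$ be the set of $x$ for which $d(x)$
contains a line. We say that \emph{property (Q)} holds at $x$ if
\[
d(x)=\bigcap_{B\ni x}D(B),
\]
where $B$ ranges over open balls. For polyhedral ESPs it holds everywhere, because
$d(y)\subset d(x)$ for $y$ near $x$.

\begin{theorem}\label{general}
Let $d(\cdot)$ be a reflection field on $G$.
\begin{enumerate}
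\item Every solution of the SP solves the ESP.
\item If (Q) holds on $\cV$, a solution of the ESP solves the SP if and only if
$\eta$ has finite variation on bounded intervals.
\item Every solution of the ESP solves the SP on $[0,\hat\tau_0)$, where
\[
\hat\tau_0=\inf\{t:\phi(t)\in\cV\text{ or }\phi(t-)\in\cV\}.
\]
\item Suppose that (Q) holds on $\cV$, that $(\phi_n,\phi_n-\psi_n)$ solves the ESP
for $\psi_n$, and that $(\psi_n,\phi_n)\to(\psi,\phi)$, either locally uniformly or
jointly in the $J_1$ topology. Then $(\phi,\phi-\psi)$ solves the ESP for $\psi$.
\end{enumerate}
If (Q) fails at some point, then the conclusions of (2) and (4) both fail.
\end{theorem}

The statement in \cite{Ram} does not assume (Q), omits the left limit in (3), and
does not require the $J_1$ convergence to be joint. The examples in Section
\ref{sec-ex} show that it is false in that generality and that each of the three
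changes is needed. None of them affects the GPS ESP with continuous inputs.

\subsection{Relation to Some Prior Work}

For Brownian motion in a wedge, the semimartingale property on $[0,\tau_0]$ is due
to Williams \cite{Wil}. The only proof we know for GPS diffusions in all dimensions
is the one in Sections 5 and 6 of \cite{Ram}. Later work of Kang and Ramanan
\cite{KR10} quotes that result and shows that the property fails on $[0,\infty)$.

We follow \cite{Ram} in bounding $|Y|$ by means of a test function with a strict
oblique derivative inequality. In \cite{Ram} that function is built by smoothing
distance functions to cones, localising and rescaling them, and summing over a
covering of the boundary. Its singular second derivatives are then controlled by a
separate estimate, which uses a Green's function, a time change and a Girsanov
transformation. The function \eqref{F} makes all of these steps unnecessary. The
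construction in \cite{Ram} also applies to some other polyhedral cones, which lie
outside its main theorem and are not considered here.

Section \ref{sec-gps} is a direct account of known facts, included so that the
proof does not depend on them. Condition (b) of Lemma \ref{cone} corresponds to the
inequality by which Parekh and Gallager \cite{PG} define GPS, and identity
\eqref{id} is close to \cite[Lemma 3.1]{RR08}. The first exit argument in Lemma
\ref{lip} and the approximation by step functions come from Dupuis and Ishii
\cite{DI}. The unit ball of the norm $N$ below plays the role of their ``set $B$''.
For GPS, such a set and the projection were first obtained by Dupuis and Ramanan
\cite{DR}, and we claim no novelty for either. The Picard iteration and the
localisation in Section \ref{sec-sder} are standard and are also used in
\cite{Ram}. See \cite{KR17} for the submartingale problem in general piecewise
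smooth domains.

Property (Q) is Cesari's condition from optimal control \cite{Ces}. An inclusion
that implies it is used in the proofs of \cite{Ram}, where it is asserted in Remark
2.2 to follow from the closed graph assumption. One-dimensional versions of parts
(1), (2) and (4) of Theorem \ref{general} appear in \cite{BKR}.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and $x^+$ for the componentwise positive
part of $x$. Put $\alpha_*=\min_i\alpha_i$ and, for $v\in\R^J$,
\[
\ell(v)=\sum_i v_i,\qquad
p_{ij}(v)=\frac{v_i}{\alpha_i}-\frac{v_j}{\alpha_j},\qquad
\|v\|=\max_i\frac{|v_i|}{\alpha_i}.
\]
Note that $|\ell(v)|\le\|v\|$. The generator is
$\cL f=\lan b,\nabla f\ran+\frac12\sum_{i,j}a_{ij}\partial_i\partial_jf$. (The
factor $\frac12$ is missing, by a misprint, from the corresponding display in
\cite{Ram}.) The letter $C$ denotes constants that may change from line to line. In
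Sections \ref{sec-gps}--\ref{sec-semi}, $(G,d(\cdot))$ is the GPS ESP.

\section{The GPS Extended Skorokhod Problem}\label{sec-gps}

\subsection{The Cones of Constraint}

We first describe the cones $D(A)$ by linear inequalities. For every $v\in\R^J$ and
every index $i$,
\begin{equation}\label{id}
v=\ell(v)\alpha+\sum_k\alpha_kp_{ki}(v)\,(e_k-\alpha),
\end{equation}
as is seen by substituting $\alpha_kp_{ki}(v)=v_k-\alpha_kv_i/\alpha_i$.

\begin{lemma}\label{cone}
Let $A\subset G$ be non-empty. Then $v\in D(A)$ if and only if
\begin{enumerate}
\item[(a)] $\ell(v)\ge0$, with equality if $0\notin A$; and
\item[(b)] $p_{ij}(v)\le0$ for all $j$, whenever $x_i>0$ for all $x\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each generator of $D(A)$ satisfies (a) and (b), so the conditions are necessary.
For the converse, use \eqref{id} with an index $i$ that minimises $v_i/\alpha_i$,
so that all $p_{ki}(v)\ge0$. This shows that $d(0)$ contains the hyperplane
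$\{\ell=0\}$. Since it also contains $\one$, it equals $\{\ell\ge0\}$, which
settles the case $0\in A$. If $0\notin A$, then $\ell(v)=0$, and by (b) the
coefficient of $e_k-\alpha$ vanishes unless $x_k=0$ for some $x\in A$.
\end{proof}

\begin{lemma}\label{dec}
Let $(\phi,\eta)$ be a continuous solution of the ESP with $\phi\neq0$ on $[s,t]$.
Then
\[
\eta(u)-\eta(s)=\sum_ky_k(u)\,(e_k-\alpha),\qquad u\in[s,t],
\]
where each $y_k$ is continuous and non-decreasing, $y_k(s)=0$, and $dy_k$ is
carried by $\{u:\phi_k(u)=0\}$.
\end{lemma}

\begin{proof}
We can cut $[s,t]$ into finitely many intervals, on each of which some coordinate
of $\phi$ is positive. So assume that $\phi_i>0$ on $[s,t]$, and put
$y_k(u)=\alpha_kp_{ki}(\eta(u)-\eta(s))$. By (b), $y_k$ is non-decreasing, and it
is also non-increasing on every interval where $\phi_k>0$. The formula follows from
(a) and \eqref{id}.
\end{proof}

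\subsection{Existence and Uniqueness of Solutions}

\begin{lemma}\label{lip}
If $(\phi,\eta)$ and $(\tilde\phi,\tilde\eta)$ solve the ESP for $\psi$ and
$\tilde\psi$, then for every $T$,
\[
\sup_{[0,T]}\|\phi-\tilde\phi\|\le(2+2/\alpha_*)\sup_{[0,T]}\|\psi-\tilde\psi\|.
\]
\end{lemma}

\begin{proof}
Stopping a solution gives a solution for the stopped input, so we may assume that
all paths are constant after $T$. Let $\ve=\sup\|\psi-\tilde\psi\|$ and
$\zeta=\eta-\tilde\eta$, so that $\|\phi-\tilde\phi-\zeta\|\le\ve$. Let $\cN$ be
the finite set consisting of the functionals $\pm\ell$ and
$\frac{\alpha_*}{2}p_{ij}$, and put $N(v)=\max_{\nu\in\cN}\nu(v)$. The identity
\begin{equation}\label{mean}
v_i/\alpha_i=\ell(v)+\sum_k\alpha_kp_{ik}(v)
\end{equation}
gives $\|v\|\le(1+2/\alpha_*)N(v)$. It therefore suffices to prove
$N(\zeta)\le\ve$.

We claim that if $t>0$, $\nu\in\cN$ and $\nu(\zeta(t))=N(\zeta(t))>\ve$, then for
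some $h>0$,
\begin{equation}\label{claim}
\nu(\zeta(u))\le\nu(\zeta(t-)),\qquad u\in[t,t+h].
\end{equation}
Note that by \eqref{esp}, $\eta(u)-\eta(t-)\in D(\phi([t,u]))$, and likewise for
$\tilde\eta$.

If $\nu=\ell$, then $\ell(\phi(t))>\ell(\tilde\phi(t))\ge0$. Thus $\phi\ne0$ on
some interval $[t,t+h]$, and \eqref{claim} follows from (a). The case $\nu=-\ell$
is symmetric.

If $\nu=\frac{\alpha_*}{2}p_{ij}$, write $v=\zeta(t)$. The index $i$ maximises
$v_k/\alpha_k$, so \eqref{mean} gives
\[
v_i/\alpha_i\ge\ell(v)+\alpha_*p_{ij}(v)\ge-N(v)+2N(v)>\ve.
\]
In the same way $v_j/\alpha_j<-\ve$. Hence $\phi_i>0$ and $\tilde\phi_j>0$ at time
$t$, and so on some interval $[t,t+h]$. Now \eqref{claim} follows from (b), applied
to $p_{ij}$ for $\eta$ and to $p_{ji}$ for $\tilde\eta$.

Suppose that $N(\zeta)$ exceeds some $c>\ve$, and let $t$ be the infimum of the
times at which it does so. Then $t>0$ and $N(\zeta(t-))\le c\le N(\zeta(t))$. By
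right continuity, for $u\ge t$ close to $t$ the maximum defining $N(\zeta(u))$ is
attained by a functional that also attains it at time $t$. So \eqref{claim} gives
$N(\zeta(u))\le c$ for these $u$, which contradicts the definition of $t$.
\end{proof}

\begin{theorem}\label{esm}
For every continuous $\psi$ with $\psi(0)\in G$ the ESP has a unique solution, and
$\phi=\bGamma(\psi)$ is continuous. The map $\bGamma$ is Lipschitz and
non-anticipating.
\end{theorem}

\begin{proof}
By Lemma \ref{lip}, we need only construct a continuous solution. We first find,
for each $x\in\R^J$, a point $\pi(x)\in G$ with $\pi(x)-x\in d(\pi(x))$. If
$\ell(x)\le0$, take $\pi(x)=0$. Otherwise take $\pi(x)=(x-m\alpha)^+$, where
$m\ge0$ is chosen by the intermediate value theorem so that
$\ell(\pi(x))=\ell(x)$. Then $(\pi(x)-x)_i/\alpha_i\ge-m$, with equality when
$\pi(x)_i>0$, so Lemma \ref{cone} applies.

Let $\psi_n(t)=\psi(\lfloor nt\rfloor/n)$. Let $\phi_n$ be the step function that
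starts at $\psi(0)$ and, at each time $t\in\{1/n,2/n,\dots\}$, jumps to
\[
\phi_n(t)=\pi\big(\phi_n(t-)+\psi_n(t)-\psi_n(t-)\big).
\]
With $\eta_n=\phi_n-\psi_n$, this solves the ESP for $\psi_n$. By Lemma \ref{lip},
$(\phi_n,\eta_n)$ converges locally uniformly to a pair $(\phi,\eta)$. The same
lemma, applied to $\psi_n$ and $\psi_n(\cdot\wedge s)$, gives in the limit
\[
\|\phi(t)-\phi(s)\|\le C\sup_{u\in[s,t]}\|\psi(u)-\psi(s)\|.
\]
So $\phi$ is continuous.

Finally, let $s<s'<t$ and $A=\phi((s,t])$. If $\phi_i$ or $\ell(\phi)$ is positive
on $(s,t]$, then the corresponding function of $\phi_n$ is positive on $[s',t]$ for
large $n$. Hence $\eta_n(t)-\eta_n(s')$ satisfies (a) and (b) for $A$ when $n$ is
large. Letting $n\to\infty$ and then $s'\downarrow s$ gives \eqref{esp}.
\end{proof}

\section{Stochastic Differential Equations with Reflection}\label{sec-sder}

\subsection{Existence and Uniqueness of Solutions to SDERs}

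\begin{proof}[Proof of Theorem \ref{main}(1)]
For a $G$-valued $\xi\in L^2(\cF_0)$ and a continuous adapted $G$-valued process
$U$, put
\[
\Phi_\xi(U)=\bGamma\Big(\xi+\int_0^\cdot b(U)\,ds+\int_0^\cdot\sigma(U)\,dW\Big).
\]
By Theorem \ref{esm} this process is continuous and adapted, and the solutions
starting at $\xi$ are the fixed points of $\Phi_\xi$. Lemma \ref{lip} and Doob's
inequality give, for $t\le T$,
\[
\E\sup_{[0,t]}|\Phi_\xi(U)-\Phi_{\xi'}(U')|^2
\le C_T\Big(\E|\xi-\xi'|^2+\int_0^t\E\sup_{[0,s]}|U-U'|^2\,ds\Big).
\]
This is the estimate on which the usual existence proof for It\^o equations rests.
Picard iteration from $U\equiv\xi$ produces a solution $Z^\xi$. Gronwall's lemma,
applied after stopping on exit from a large ball, gives pathwise uniqueness.
Moreover,
\begin{equation}\label{stab}
\E\sup_{[0,T]}|Z^\xi|^2<\infty,\qquad
\E\sup_{[0,T]}|Z^\xi-Z^{\xi'}|^2\le C_T\,\E|\xi-\xi'|^2.
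\end{equation}
The iteration exhibits $Z^z$ as a non-anticipating measurable functional of $W$.
Its law $\Q_z$ is weakly continuous in $z$ by \eqref{stab}.

Let $\theta$ be a bounded stopping time. By \eqref{esp}, $Z(\theta+\cdot)$ is the
solution with initial value $\xi=Z(\theta)$ for the Brownian motion
$W(\theta+\cdot)-W(\theta)$, which is independent of $\cF_\theta$. Obtain $\xi_n$
by rounding each coordinate of $\xi$ down to a multiple of $1/n$. As $\xi_n$ takes
countably many values, the solution starting at $\xi_n$ has conditional law
$\Q_{\xi_n}$ given $\cF_\theta$. Letting $n\to\infty$ and using \eqref{stab}, we
see that $Z(\theta+\cdot)$ has conditional law $\Q_{Z(\theta)}$. A general stopping
time is handled by truncation.
\end{proof}

\subsection{The Submartingale Problem}

\begin{defn}[\textbf{Submartingale problem}]\label{def-sub}
A family $\{\Q_z\}$ of laws on continuous $G$-valued paths $\omega$ solves the
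submartingale problem if the following hold under each $\Q_z$.
\begin{enumerate}
\item $\omega(0)=z$ almost surely.
\item The process $f(\omega(t))-\int_0^t\cL f(\omega(s))\,ds$ is a submartingale
for every $f\in C_b^2(G)$ that is constant near the origin and satisfies
$\lan\nabla f(x),e_k-\alpha\ran\ge0$ whenever $x_k=0$.
\item Almost surely, $\{t:\omega(t)\in\partial G\}$ has Lebesgue measure zero.
\end{enumerate}
\end{defn}

These conditions imply those of \cite[Definition 4.5]{Ram}. There $f$ must be
constant near the entire non-smooth part of $\partial G$, and (3) is required only
for that part.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Property (1) is clear. For $\ve>0$, put $\rho_0=0$ and
\[
\theta_n=\inf\{t\ge\rho_n:\ell(Z(t))\le\ve\},\qquad
\rho_{n+1}=\inf\{t\ge\theta_n:\ell(Z(t))\ge2\ve\}.
\]
By continuity, $\rho_n\to\infty$. By Lemma \ref{dec}, $Z$ is a semimartingale on
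each interval $[\rho_n,\theta_n]$.

Given $f$ as in (2), choose $\ve$ so that $f$ is constant on
$G\cap\{\ell\le3\ve\}$. On $[\theta_n,\rho_{n+1}]$ the process $f(Z)$ is constant,
and $\nabla f(Z)$ and $\cL f(Z)$ vanish. On $[\rho_n,\theta_n]$ we apply It\^o's
formula, noting that
\[
\lan\nabla f(Z),dY\ran=\sum_k\lan\nabla f(Z),e_k-\alpha\ran\,dy_k\ge0.
\]
Summing over the intervals, we find that
\[
f(Z(t))-\int_0^t\cL f(Z)\,ds-\int_0^t\lan\nabla f(Z),\sigma(Z)\,dW\ran
\]
is non-decreasing. By \eqref{stab} and the linear growth of $b$ and $\sigma$, all
three terms are integrable and the last is a martingale. This proves (2).

The occupation times formula \cite[Corollary VI.1.6]{RY} implies that
$\int_0^\infty 1_{\{U=0\}}\,d\lan U\ran=0$ for every continuous real semimartingale
$U$. By Lemma \ref{cone}(a), $\ell(Y)$ is non-decreasing. So $U=\ell(Z)$ is a
semimartingale with $d\lan U\ran/dt=\lan\one,a(Z)\one\ran>0$, and $Z$ spends zero
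time at the origin. Now apply the same fact to $U=Z_k$ on $[\rho_n,\theta_n]$,
where $d\lan U\ran/dt=a_{kk}(Z)>0$. It shows that $Z$ spends zero time in
$\{x_k=0,\ \ell(x)>2\ve\}$. Letting $\ve\downarrow0$ proves (3).
\end{proof}

\section{The Semimartingale Property on $[0,\tau_0]$}\label{sec-semi}

\begin{lemma}\label{test}
Under the hypotheses of Theorem \ref{main}(3), the function $F\ge0$ in \eqref{F}
has the following properties on $G\setminus\{0\}$.
\begin{enumerate}
\item $\lan\nabla F(x),e_k-\alpha\ran=-2$ whenever $x_k=0$.
\item $\nabla F$ is bounded on $G\cap\{\ell\ge\ve\}$ for each $\ve>0$.
\item $\cL F\le C(1+\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell$ is constant in the direction $e_k-\alpha$,
\[
\lan\nabla F(x),e_k-\alpha\ran
=\frac{2}{\ell(x)}\Big(\frac{x_k}{\alpha_k}-\ell(x)\Big),
\]
which gives (1). Write $F=q+\sqrt\ell$. The function $q$ is smooth and homogeneous
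of degree one on $\{\ell>0\}$, and $G\cap\{\ell=1\}$ is compact. Hence
$|\nabla q|\le C$ and $|\nabla^2q|\le C/\ell$ on $G\setminus\{0\}$, and (2)
follows. Since $|b|+|\sigma|\le C(1+\ell)$ on $G$,
\[
\cL F=\cL q+\frac{\ell(b)}{2\sqrt\ell}-\frac{\lan\one,a\one\ran}{8\,\ell^{3/2}}
\le\frac{C(1+\ell)^2}{\ell}-\frac{\lambda}{8\,\ell^{3/2}}.
\]
The right side is bounded above for $0<\ell\le1$, and is at most $2C(1+\ell)$ for
$\ell\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
We may assume $z\ne0$. For $0<\ve<\ell(z)$, let
$\tau_\ve=\inf\{t:\ell(Z(t))\le\ve\}$. On $[0,\tau_\ve]$, Lemma \ref{dec} gives
$Y=\sum_ky_k(e_k-\alpha)$. By Lemma \ref{test}(1) and the bound
$|e_k-\alpha|\le2$, we have on this interval
\[
\int_0^t\lan\nabla F(Z),dY\ran=-2\sum_ky_k(t)\le-|Y|(t).
\]
It\^o's formula, the inequality $F\ge0$ and Lemma \ref{test}(3) now yield
\[
|Y|(t\wedge\tau_\ve)\le F(z)+C\int_0^t\big(1+\ell(Z)\big)\,ds
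+\int_0^{t\wedge\tau_\ve}\lan\nabla F(Z),\sigma(Z)\,dW\ran.
\]
The last term is a martingale, by Lemma \ref{test}(2) and \eqref{stab}. As
$\ve\downarrow0$ we have $\tau_\ve\uparrow\tau_0$, and
$|Y|(t\wedge\tau_\ve)\uparrow|Y|(t\wedge\tau_0)$ because $Y$ is continuous. Taking
expectations and using monotone convergence, we obtain
\[
\E\big[|Y|(t\wedge\tau_0)\big]\le F(z)+C\int_0^t\E\big[1+\ell(Z(s))\big]\,ds<\infty.
\]
Since $X$ is a semimartingale, so is
$Z(\cdot\wedge\tau_0)=X(\cdot\wedge\tau_0)+Y(\cdot\wedge\tau_0)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The Extended Skorokhod Problem on General Domains}\label{sec-gen}

In this section $(G,d(\cdot))$ is arbitrary, and $B$ ranges over the countably many
open balls with rational centre and radius. This restriction does not change
property (Q). For a cone $D$, let $D^*=\{w:\lan w,v\ran\ge0\text{ for all }v\in
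D\}$. The set
\[
\Lambda_x=\bigcup_{B\ni x}D(B)^*
\]
is a directed union of convex cones, and its dual is $\bigcap_{B\ni x}D(B)$. By the
bipolar theorem, (Q) holds at $x$ if and only if $\overline{\Lambda_x}=d(x)^*$.

\subsection{Relation to the SP and the Closure Property}

\begin{lemma}\label{pointed}
If $x\in G\setminus\cV$, then (Q) holds at $x$, and there are $B\ni x$ and
$w\in\R^J$ such that $|v|\le\lan w,v\ran$ for all $v\in D(B)$.
\end{lemma}

\begin{proof}
Since $d(x)$ contains no line, there is $w$ with $\lan w,v\ran>1$ for all unit
vectors $v\in d(x)$. If $\nu\in d(x)^*$ and $\ve>0$, then $\lan\nu+\ve w,v\ran>0$
for these $v$. By the closed graph assumption and compactness of the sphere, both
strict inequalities persist for the unit vectors of $d(y)$, for $y$ near $x$. The
first gives the bound on $D(B)$. The second gives $\nu+\ve w\in\Lambda_x$, and
hence (Q).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(1)--(4)]
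(1) The integral of a function with values in a closed convex cone lies in that
cone.

(2) Finite variation is necessary by definition. Conversely, let
$d\eta=\gamma\,d|\eta|$. By right continuity, $\{t:\phi(t)\in B\}$ is a countable
union of intervals. By \eqref{esp}, the measure $\lan w,d\eta\ran$ is non-negative
on each of them for every $w\in D(B)^*$. Using a countable dense set of such $w$,
we get $\gamma\in D(B)$ a.e.\ on $\{\phi\in B\}$. Hence
$\gamma(t)\in\bigcap_{B\ni\phi(t)}D(B)=d(\phi(t))$ for $d|\eta|$-a.e.\ $t$.

(3) Let $t\le T<\hat\tau_0$. For small $h$, on each of $[t-h,t)$ and $[t,t+h]$ the
path $\phi$ stays in a ball as in Lemma \ref{pointed}. There the variation of
$\eta$ is at most the increment of $\lan w,\eta\ran$, which is finite. By
compactness, $|\eta|(T)<\infty$. The proof of (2) now applies on $[0,T]$, because
it uses (Q) only at the points $\phi(t)$.

(4) The ESP is invariant under time changes, so it suffices to treat locally
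uniform convergence. Let $\eta=\phi-\psi$. The second condition in \eqref{esp}
passes to the limit because the graph of $d(\cdot)$ is closed.

To prove the first condition, call a pair $(B,[r,r'])$ \emph{admissible} if $B$
contains the closure of $\phi([r,r'])$ and each of $r<r'$ is rational or a jump
time of $\phi$. For every $u>0$ and $B\ni\phi(u)$ there is an admissible pair
$(B,[r,r'])$ with $r\le u<r'$. For an admissible pair we have
$\phi_n([r,r'])\subset B$ for large $n$, and therefore
\begin{equation}\label{mono}
\lan w,\eta\ran\text{ is non-decreasing on $[r,r']$ for every }w\in D(B)^*.
\end{equation}
List the admissible pairs as $(B_m,[r_m,r'_m])$. Choose $w_m$ in the relative
interior of $D(B_m)^*$, scaled so that
$\lan w_m,\eta(r'_m)-\eta(r_m)\ran\le2^{-m}$. Then
\[
H(u)=\sum_m\big\lan w_m,\eta((u\vee r_m)\wedge r'_m)-\eta(r_m)\big\ran
\]
is a uniformly convergent sum of non-decreasing c\`adl\`ag functions.

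Fix $s<t$, $\nu\in D(\phi((s,t]))^*$ and $\ve>0$, and put
$g=\lan\nu,\eta\ran+\ve H$. Given $u\in(s,t)$, let $x=\phi(u)$. Choose $B\ni x$ for
which $D(B)^*$ has maximal dimension, and then $m$ with $B_m=B$ and
$r_m\le u<r'_m$. The cones $D(B)^*$ and $\Lambda_x$ have the same span, so $w_m$ is
a relative interior point of $\Lambda_x$. Also $\nu\in\overline{\Lambda_x}$ by (Q).
The open segment between a relative interior point of a convex set and a point of
its closure lies in the set \cite[Theorem 6.1]{Roc}. Hence
$\nu+\ve w_m\in\Lambda_x$.

By \eqref{mono}, $\lan\nu+\ve w_m,\eta\ran$ is non-decreasing on some interval
$[u,u+h]\subset[r_m,r'_m]$, and therefore so is $g$. The function $g$ is
c\`adl\`ag and has no downward jumps in $(s,t]$, so it is non-decreasing on
$(s,t]$. Letting $\ve\downarrow0$ and using right continuity at $s$, we get
$\lan\nu,\eta(t)-\eta(s)\ran\ge0$. As $\nu$ was arbitrary, \eqref{esp} follows.
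\end{proof}

\subsection{Necessity of the Hypotheses}\label{sec-ex}

\begin{proof}[Proof of the last assertion of Theorem \ref{general}]
Suppose that $v\in\bigcap_{B\ni x}D(B)$ and $v\notin d(x)$. For each $n$ there is a
finite set $A_n\subset G$, within distance $1/n$ of $x$, such that $v$ is within
$1/n$ of $D(A_n)$. Let $c$ be the Cantor function, extended by $1$ on $[1,\infty)$,
and put $\eta=cv$. Let $\phi_m$ equal $x$ except inside the removed middle thirds
of generations $n\ge m$. Inside each of these, let it be a step function that
visits every point of $A_n$ and otherwise equals $x$. Then $\phi_m$ is c\`adl\`ag.

If $c(t)>c(s)$, then $(s,t]$ contains removed intervals of all large generations,
so $v\in D(\phi_m((s,t]))$. Thus $(\phi_m,\eta)$ solves the ESP for $\phi_m-\eta$,
and $\eta$ has finite variation. It does not solve the SP, because $d|\eta|$ is
carried by the Cantor set, where $\phi_m=x$ and $\gamma=v/|v|\notin d(x)$.
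Moreover, $\phi_m\to x$ uniformly, and $(x,\eta)$ does not solve the ESP.
\end{proof}

Property (Q) can fail even though the graph is closed. Take the cusp
$G=\{x\in\R^2:x_1\ge0,\ |x_2|\le x_1^2\}$ with normal reflection, that is,
$d((r,\pm r^2))=\R_+(2r,\mp1)$ for $r>0$ and $d(0)=\R e_2$. Since
$(2r,-1)+(2r,1)=4re_1$, the vector $e_1\notin d(0)$ lies in $D(B)$ for every
$B\ni0$.

The left limit in part (3) is needed even for the GPS ESP with $J=2$. On
$[1-\frac1n,1-\frac1{n+1})$, let $\phi=e_1/n$ for even $n$ and $\phi=e_2/n$ for odd
$n$. Let $\phi=(1,1)$ on $[1,\infty)$. Let $\eta$ be the sum of the jumps
$(-1)^n(e_2-e_1)/n$ at the times $1-\frac1n$, $n\ge2$. This pair solves the ESP for
$\phi-\eta$, and $\phi$ never visits $\cV=\{0\}$, yet $|\eta|(1)=\infty$.

Finally, the $J_1$ convergence in part (4) must be joint. Take $G=[0,1]$,
$d(0)=(-\infty,0]$ and $d(1)=[0,\infty)$. The path $\phi=1_{[1,\infty)}$ gives a
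solution for each input $2\cdot1_{[1-1/n,\infty)}$, $n\ge2$, but not for the $J_1$
limit $2\cdot1_{[1,\infty)}$ of these inputs.

\end{document}
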